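\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\iA}{\mathcal I_A}
\newcommand{\iB}{\mathcal I_B}
\newcommand{\iX}{\mathcal I_X}
\newcommand{\vote}{\operatorname{vote}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\RP}{\textsc{RobustPopularMatching}}
\newcommand{\RD}{\textsc{RobustDominantMatching}}

\title{The Limits of Robust Popularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is robust popular if no other matching defeats it in a majority vote in either of two given instances. Bullinger, Cs\'aji, Gangam, and Shahkar showed that its existence can be decided efficiently when one agent changes preferences and is NP-complete when two agents do. They conjectured that hardness persists when two agents of the same side each exchange two adjacent entries of their lists. We prove this conjecture for both popular and dominant matchings, even if all lists have length at most three, and even if all lists are complete. The bound of three is optimal. We also show that, after a single swap, the size of a largest robust popular matching is NP-hard to approximate beyond the trivial factor of $1/2$. On the positive side, we give an algorithm for arbitrary changes by any fixed number of agents. Its running time is exponential only in the number of nontrivial components formed by the edges that are popular in both instances. Finally, we determine the complexity of robust popularity and dominance for every fixed budget of swaps, edge deletions, and edge insertions.
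\end{abstract}

\section{Introduction}

In a two-sided market, workers and firms rank their possible partners, and a central authority has to pair them up. Stability \citep{GS62} protects the outcome against deviations by pairs. Popularity \citep{Gar75} is a weaker requirement, which protects it against being voted out in favor of another matching. The relaxation can double the number of matched agents. The maximum size is attained by dominant matchings, which are popular and moreover win against every larger matching.

A matching often has to outlive the preferences from which it was computed. This led \citet{BCGS24} to the problems \RP{} and \RD{}, which ask for one matching that is popular, respectively dominant, in two instances. They solve both problems in polynomial time when one agent changes preferences, and they prove two hardness results for two agents. The first concerns agents of the same side, one of whom reverses a list containing almost the entire other side. The second needs only two swaps of adjacent entries, but it uses agents of different sides and does not cover dominance. They conjecture that both problems are hard for two swaps on the same side. They also ask about maximum-size robust popular matchings, and about robust dominance when partners become unavailable.

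We answer all three questions. Our main result, Theorem~\ref{thm:swaps}, is that both problems are NP-complete when two agents each swap their top two choices, whichever sides these agents are on. This holds for lists of length at most three. It also holds for complete lists, although in a single complete instance one can efficiently optimize any linear function over the popular matchings \citep{CK18}. For the maximum-size problem, one swap already rules out every approximation factor better than $1/2$ unless $\mathrm P=\mathrm{NP}$, and this factor is attainable (Theorem~\ref{thm:size}). Allowing availability to change as well, we obtain a full classification in terms of the numbers of swaps, deletions, and insertions (Theorem~\ref{thm:class}).

Two algorithms complement these results. The first considers the edges that lie in a popular matching of each instance. If they form $p$ components with more than one edge, then arbitrary changes by $k$ of the $n$ agents can be handled in time $10^p n^{k+O(1)}$, and $s$ swaps can be handled in time $10^p3^sn^{O(1)}$ (Theorem~\ref{thm:alg}). Under the Exponential Time Hypothesis, the dependence on $p$ is optimal up to the base. The second algorithm lets all agents change their preferences, provided that the lists on one side have length at most two (Theorem~\ref{thm:short}).

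\section{Related Work}

The closest work is that of \citet{BCGS24}, described above. Independently, \citet{Csa24} studied popularity in several profiles, along with other models of uncertain preferences. His hardness result for dominance in two profiles changes the lists of an unboundedly large set of agents.

Stability is considerably more forgiving. Finding a matching that is stable in two instances is NP-hard in general \citep{MO19}. However, it takes polynomial time if the changes are confined to one side or to a fixed number of agents \citep{GMRV26}.

Our proofs use the dual certificates for popularity developed by \citet{KMN11} and \citet{Kav16}. \citet{Kav18} observed that a certificate has constant parity on each component of the graph of popular edges, and \citet{Kav20} guesses these parities to find a minimum-cost popular matching in one instance. Our first algorithm starts from this idea. The new difficulty is that a robust matching has two different certificates, and we show how to recover their difference from a small guess. What remains is a system of monotone constraints of the kind studied by \citet{JC95}. Our second algorithm is in the spirit of the bounded-treewidth algorithm of \citet{FKPZ19}.

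Our reductions represent a clause by a chain of literal gadgets that has to be cut, and they join complementary literals by potential blocking edges. This scheme is due to \citet{FPZ18}; see also \citet{CFKP22}. It is also used by \citet{BCGS24}, who enforce consistency of the literals through the agent with the long reversed list. We replace this agent by a bounded-degree structure that a single swap switches on. In addition, both of our instances have perfect stable matchings, which is what makes complete lists possible. A threshold of $1/2$ was previously known for popular matchings of maximum \emph{weight} \citep{FKPZ19}, whereas maximum size is easy in one instance.

\section{Preliminaries}

We first fix notation and collect the known results that we use.

\subsection{Popular Matchings}

An \emph{instance} is a bipartite graph $G=(W\cup F,E)$ on $n$ \emph{agents}, called \emph{workers} and \emph{firms}, together with a strict order $\succ_v$ on the neighbors of each agent $v$. We write $M(v)$ for the partner of $v$ in a matching $M$. If $v$ is unmatched, then $M(v)=\varnothing$, which $v$ ranks below all neighbors. The set of matched agents is $V(M)$.

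Let $\vote_v(u,u')$ be $1$ if $u\succ_v u'$, be $-1$ if $u'\succ_v u$, and be $0$ if $u=u'$. Set
\[
\Delta(N,M)=\sum_{v\in W\cup F}\vote_v(N(v),M(v)).
\]
The matching $M$ is \emph{popular} if $\Delta(N,M)\le0$ for all matchings $N$. It is \emph{dominant} if, in addition, $\Delta(N,M)<0$ whenever $|N|>|M|$. Popular matchings are maximal, and perfect popular matchings are dominant.

The \emph{weight} of an edge with respect to $M$ is
\[
\wt_M(w,f)=\vote_w(f,M(w))+\vote_f(w,M(f))\in\{-2,0,2\}.
\]
Edges of $M$ have weight $0$, and $M$ is \emph{stable} if no edge has weight $2$. A \emph{level function} for $M$ is a map $\lambda\colon W\cup F\to\{-1,0,1\}$ such that
\begin{itemize}
\item[(L1)] unmatched agents have level $0$, and partners in $M$ have the same level;
\item[(L2)] $\lambda(f)-\lambda(w)\ge\wt_M(w,f)$ for every edge $\{w,f\}$ with $w\in W$ and $f\in F$.
\end{itemize}
Thus an edge of weight $-2$ imposes no condition, an edge of weight $0$ requires $\lambda(w)\le\lambda(f)$, and an edge of weight $2$ requires $\lambda(w)=-1$ and $\lambda(f)=1$.

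\begin{theorem}[\citealp{KMN11,Kav16,CK18}]\label{thm:level}
Every popular matching has a level function. Every dominant matching has a level function that is nonzero on all matched agents.
\end{theorem}

Both statements are collected by \citet[Section~2.3 of the arXiv version]{FKPZ19}. They are phrased there in terms of the \emph{witness} $\alpha$ that equals $\lambda$ on $F$ and $-\lambda$ on $W$. The following consequences are also known, and we include their short proof.

\begin{lemma}\label{lem:slack}
Let $\lambda$ be a level function for $M$.
\begin{enumerate}
\item[(i)] $M$ is popular, and every edge of every popular matching satisfies (L2) with equality.
\item[(ii)] If $M$ is stable, then every popular matching covers $V(M)$ and avoids all edges with $\wt_M=-2$.
\item[(iii)] If $\lambda$ is nonzero on $V(M)$, then $M$ is dominant and no popular matching covers an agent outside $V(M)$.
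\end{enumerate}
\end{lemma}
\begin{proof}
By (L1), the values of $\alpha$ sum to zero. Hence every matching $N$ satisfies
\[
-\Delta(N,M)=\sum_{\{w,f\}\in N}\bigl(\lambda(f)-\lambda(w)-\wt_M(w,f)\bigr)+\sum_{v\in V(M)\setminus V(N)}(\alpha(v)+1).
\]
All terms are nonnegative, so $M$ is popular. If $N$ is popular too, then all terms vanish. This gives (i), and taking $\lambda=0$ gives (ii).

For (iii), suppose that an edge of $N$ has an endpoint outside $V(M)$. Its other endpoint is in $V(M)$ by maximality, so its term is odd and $\Delta(N,M)<0$. This applies to every $N$ larger than $M$, and it cannot happen if $N$ is popular.
\end{proof}

\subsection{Robust Popularity}

Let $\iA$ and $\iB$ be instances with the same workers and firms. We mark their votes and weights by superscripts $A$ and $B$. A matching of both graphs is \emph{robust popular} (\emph{robust dominant}) if it is popular (dominant) in each instance.

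\begin{center}
\fbox{\parbox{.93\textwidth}{\RP{} (\RD)\\
\textbf{Input:} Instances $\iA$ and $\iB$.\\
\textbf{Question:} Is some matching popular (dominant) in both?}}
\end{center}

If the two graphs coincide, we call $\iB$ a \emph{perturbation} of $\iA$. A \emph{swap} exchanges two adjacent entries of one list. A \emph{deletion} removes an edge from the graph and from the lists of its endpoints, and an \emph{insertion} is the reverse operation. The next example will serve as a gadget.

\begin{example}\label{ex:trigger}
A \emph{trigger} has workers $x,a$ and firms $y,b$. In the \emph{active} trigger, both workers have the list $b\succ y$ and both firms have the list $x\succ a$. Let
\[
K=\{\{x,y\},\{a,b\}\}\qquad\text{and}\qquad L=\{\{x,b\},\{a,y\}\}.
\]
Then $L$ is stable. With respect to $K$, the edge $\{x,b\}$ has weight $2$ and the edge $\{a,y\}$ has weight $-2$. Hence $K$ has exactly one level function, namely
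\begin{equation}\label{eq:trigger}
\lambda(x)=\lambda(y)=-1,\qquad\lambda(a)=\lambda(b)=1.
\end{equation}
An \emph{idle} trigger arises from the active one by a swap of $x$, by a swap of $b$, or by the deletion of $\{x,b\}$. In all three versions, $K$ is stable and $\wt_K(a,y)=-2$. By Lemma~\ref{lem:slack}(ii), $K$ is the only matching popular in both the active and an idle trigger. Thus the idle version dictates the matching, and the active version dictates the levels.\hfill$\lhd$
\end{example}

\subsection{Related Algorithmic Problems}\label{sec:problems}

Stable and dominant matchings always exist and can be found in polynomial time \citep{GS62,CK18}. \citet{CK18} also give polynomial-time algorithms that find a popular (dominant) matching containing a given edge, if there is one, and a dominant matching of minimum cost for given edge costs.

Our reductions start from \textsc{3-SAT}. Under the Exponential Time Hypothesis, formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ \citep{IPZ01}.

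\section{Results}

We begin with the algorithms, continue with the lower bounds, and finally turn to availability.

\subsection{Perturbations of Several Agents}

Let $\iB$ be a perturbation of $\iA$. Let $k$ be the number of agents whose lists differ. Let $s_v$ be the number of pairs that $v$ orders differently in the two instances, so that $s=\sum_v s_v$ is the swap distance.

Let $H$ be the spanning subgraph of $G$ whose edges lie in some popular matching of $\iA$ and in some popular matching of $\iB$. It can be computed in polynomial time, and it contains every robust popular matching. A component of $H$ is \emph{large} if it has at least two edges, and $p$ denotes the number of large components.

We search for a matching together with its two level functions. A \emph{label} of an agent $v$ is a triple $(o_v,\ell^A_v,\ell^B_v)$, where $o_v$ is a neighbor of $v$ or $\varnothing$, and the two levels lie in $\{-1,0,1\}$. If $o_v=\varnothing$, then both levels must be zero. For \RD{}, we further require that both levels are nonzero if $o_v\ne\varnothing$.

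A neighbor $u$ of $v$ is \emph{moved} if it belongs to a pair that $v$ orders differently in the two instances. Fix a rooted spanning tree in every large component. A \emph{guess} consists of the following data.
\begin{itemize}
\item For every agent $v$, a set $O_v$. It is either $\{u\}$, for a moved $H$-neighbor $u$ of $v$, or it consists of $\varnothing$ and all $H$-neighbors of $v$ that are not moved.
\item For every large component, a parity and an \emph{offset} $\delta(r)\in\{-2,\dots,2\}$ for its root $r$.
\end{itemize}
There are at most $\min\{n,1+2s_v\}$ choices for $O_v$, and $1+2s_v\le3^{s_v}$. Hence there are at most $10^p\min\{n^k,3^s\}$ guesses.

For every neighbor $z$ of $v$, the number
\[
d_v(z)=\vote^B_v(z,o)-\vote^A_v(z,o)
\]
is the same for all $o\in O_v$. Indeed, either $O_v$ is a singleton, or it contains no moved neighbor and the difference is zero. We can therefore extend $\delta$ to all agents of large components by requiring
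\begin{equation}\label{eq:offset}
\delta(f)-\delta(w)=d_w(f)+d_f(w)
\end{equation}
for every edge $\{w,f\}$ of the spanning trees.

In a large component, a label of $v$ is \emph{admissible} if $o_v\in O_v$, the level $\ell^A_v$ has the guessed parity, and $\ell^B_v=\ell^A_v+\delta(v)$. In a component with one edge, a label is admissible if $o_v$ is the other endpoint. For an isolated agent of $H$, only $(\varnothing,0,0)$ is admissible. A choice of admissible labels for all agents is \emph{feasible} if, for both $X\in\{A,B\}$ and all edges $\{w,f\}$ of $G$,
\begin{equation}\label{eq:constraint}
\ell^X_w+\vote^X_w(f,o_w)\ \le\ \ell^X_f-\vote^X_f(w,o_f),
\end{equation}
with equality for the edges of $H$. We do not require explicitly that the choices $o_v$ are mutual.

\begin{lemma}\label{lem:feasible}
A robust popular (dominant) matching exists if and only if some guess has a feasible labeling. The choices $o_v$ of any feasible labeling form such a matching.
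\end{lemma}
\begin{proof}
Consider a feasible labeling, and suppose that $o_w=f$. Then $\{w,f\}$ is an edge of $H$. If its component is large, then equality in \eqref{eq:constraint} gives $\vote^A_f(w,o_f)=\ell^A_f-\ell^A_w$. The right-hand side is even, so the vote is zero and $o_f=w$. If the component is a single edge, then $o_f=w$ by admissibility. In the same way, $o_f=w$ implies $o_w=f$. Thus the choices form a matching $M$.

Equality in \eqref{eq:constraint} on the edges of $M$ shows that partners have equal levels, and \eqref{eq:constraint} is (L2). So $\ell^A$ and $\ell^B$ are level functions for $M$ in the two instances. By Lemma~\ref{lem:slack}, $M$ is robust popular (dominant).

Conversely, let $M$ be robust popular (dominant), and take level functions $\lambda_A,\lambda_B$ from Theorem~\ref{thm:level}. Give each agent $v$ the label $(M(v),\lambda_A(v),\lambda_B(v))$. These labels satisfy \eqref{eq:constraint}, with equality on $H$ by Lemma~\ref{lem:slack}(i). Since $M$ is contained in $H$ and is maximal, it contains every component of $H$ that is a single edge. Hence the labels outside the large components are admissible.

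Choose each $O_v$ so that it contains $M(v)$. Since weights are even, equality on $H$ shows that $\lambda_A$ has constant parity on every component. Subtracting the equalities for $A$ from those for $B$ shows that $\lambda_B-\lambda_A$ satisfies \eqref{eq:offset}. Guessing these parities and the root offsets $\lambda_B(r)-\lambda_A(r)$ therefore makes all labels admissible.
\end{proof}

\begin{lemma}\label{lem:monotone}
For a given guess, one can find a feasible labeling, or determine that none exists, in polynomial time.
\end{lemma}
\begin{proof}
We may assume that every agent has an admissible label. For an agent $v$ in a large component, regard its label as one variable and sort the admissible labels by increasing $\ell^A_v$. Break ties from the best to the worst $o_v$ if $v$ is a worker, and from the worst to the best if $v$ is a firm. The two instances order $O_v$ in the same way.

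Along this order, the side of \eqref{eq:constraint} belonging to $v$ is nondecreasing, for every incident edge and both $X$. Among labels with equal levels, this follows from the tie-breaking rule. When $\ell^A_v$ increases, both levels increase by $2$, whereas a vote changes by at most $2$.

For every other agent, $o_v$ is fixed, and we regard its two levels as separate variables with their natural order. After writing each equality as two inequalities, all constraints have the form $g(\xi)\le g'(\xi')$, with variables $\xi,\xi'$ and nondecreasing functions $g,g'$.

Start with every variable at its least value. While some constraint is violated, advance its right-hand variable $\xi'$ by one step, and report failure if this is impossible. Every solution stays coordinatewise at least as large as the current assignment. Indeed, if a solution has values $\xi_*\ge\xi$ and $\xi'_*$, then
\[
g'(\xi'_*)\ge g(\xi_*)\ge g(\xi)>g'(\xi'),
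\]
so $\xi'_*>\xi'$. Hence failure is reported only if there is no solution. There are $O(n)$ variables with $O(n)$ values each, so the procedure stops after $O(n^2)$ steps.
\end{proof}

Running through all guesses proves the following theorem.

\begin{theorem}\label{thm:alg}
For perturbed instances, \RP{} and \RD{} can be solved in time $10^p\cdot\min\{n^k,3^s\}\cdot n^{O(1)}$.
\end{theorem}

For $k=1$, the algorithm of \citet{BCGS24} avoids the factor $10^p$. Corollary~\ref{cor:eth} will show that an exponential factor is needed as soon as $k=2$. Short lists provide another tractable case, with no restriction on $p$ or $k$.

\begin{theorem}\label{thm:short}
For perturbed instances in which all agents of one side have at most two neighbors, \RP{} and \RD{} can be solved in polynomial time. A largest solution can be found in polynomial time as well.
\end{theorem}
\begin{proof}
Suppose that the workers have at most two neighbors. Compute a dominant matching $D$ of $\iA$ and let $U=V(D)$. By Theorem~\ref{thm:level} and Lemma~\ref{lem:slack}(iii), every solution lies in $G[U]$. Give the label $(\varnothing,0,0)$ to all agents outside $U$. Solutions are then exactly the matchings described by labelings in which every edge $\{w,f\}$ satisfies two conditions:
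\begin{itemize}
\item inequality \eqref{eq:constraint} holds for both instances;
\item $o_w=f$ if and only if $o_f=w$, and in this case $w$ and $f$ have the same levels.
\end{itemize}
Every edge meets $U$, and an edge leaving $U$ restricts only one remaining label. So the components of $G[U]$ can be treated separately.

Each component is perfectly matched by $D$. It thus has $t$ workers, $t$ firms, and at most $2t$ edges for some $t$, and so it contains at most one cycle. If there is a cycle, try all $O(n)$ labels of one of its agents. The other agents induce a forest. On a forest, dynamic programming from the leaves finds a valid labeling with the most matched agents, or shows that there is none.
\end{proof}

\subsection{Perturbations by Two Swaps}

We now prove the conjecture of \citet{BCGS24} in a stronger form.

\begin{theorem}\label{thm:swaps}
\RP{} and \RD{} are NP-complete even if the instances differ only in that two agents each swap their top two choices. This holds for two agents of the same side as well as for agents of different sides, and under either of the following restrictions:
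\begin{enumerate}
\item[(a)] every list has at most three entries;
\item[(b)] $|W|=|F|$ and every list is complete.
\end{enumerate}
\end{theorem}

We first build a gadget that encodes a formula and is identical in both instances. Then we attach two triggers to it. One makes $\iA$ test that the literals are set consistently, and the other makes $\iB$ test that all clauses are satisfied.

\subsubsection{The Core Gadget}

A \emph{ring} consists of workers $w_1,\dots,w_h$ and firms $f_1,\dots,f_h$, where $h\ge2$ and indices are taken modulo $h$. The lists are
\[
w_i\colon\ f_i\succ f_{i+1},\qquad f_i\colon\ w_{i-1}\succ w_i.
\]
A ring is a cycle and has two perfect matchings. In \emph{state} $0$, each $w_i$ is matched to $f_i$, so workers get their better ring neighbor and firms their worse one. In \emph{state} $1$, each $w_i$ is matched to $f_{i+1}$, and the roles are reversed. In either state all ring edges have weight $0$. Following (L1) and (L2) around the cycle shows that a level function $\lambda$ is constant on the ring $R$, and we write $\lambda(R)$ for its value.

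A \emph{link} from a ring $R$ to another ring $R'$ is an edge between a worker of $R$ and a firm of $R'$. Each endpoint inserts the other into its list in the first, middle, or last position. We use the following four types. The last column gives the weight when $R$ and $R'$ are in states $\sigma$ and $\sigma'$.
\begin{center}
\begin{tabular}{l|ccc}
Type & Worker's list & Firm's list & Weight\\\hline
plain & first & last & $0$\\
entry & last & middle & $-2\sigma'$\\
exit & middle & last & $2\sigma-2$\\
conflict & middle & middle & $2\sigma-2\sigma'$
\end{tabular}
\end{center}
To verify the weights, note that the vote for a middle entry is $2\sigma-1$ for the worker and $1-2\sigma'$ for the firm.

Let $\varphi$ be a formula with $m$ clauses of three literals each. The \emph{core} has three special rings $S$, $T$, and $Z$. It also has one ring for every occurrence of a literal, called \emph{positive} or \emph{negative} according to the sign of the literal. The links are as follows.
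\begin{itemize}
\item For each clause, list its rings $R_1,R_2,R_3$ with the positive ones first, and form the \emph{chain} $S\to R_1\to R_2\to R_3\to T$. A link ending in a positive ring is an entry link, a link starting in a negative ring is an exit link, and the remaining link is plain. Because of the ordering, no link receives two types.
\item There is a conflict link from every positive ring to every negative ring of the same variable.
\item There is a plain link from $Z$ to every positive ring.
\end{itemize}
We choose the rings long enough that each agent lies on at most one link, and that each ring has a \emph{spare} worker and a spare firm lying on none. The core has polynomial size, and its lists have at most three entries.

An \emph{extension} of the core adds new agents and joins them to the core by exactly three \emph{attachment edges}: $e_Z$ at a spare firm of $Z$, $e_S$ at a spare firm of $S$, and $e_T$ at a spare worker of $T$. A matching is \emph{regular} if it puts every ring into one of its two states. The table gives the following observation.
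\begin{itemize}
\item[$(\star)$] If all rings are in the same state, then no core edge has weight $2$. If this state is $1$, then all entry links have weight $-2$. If it is $0$, then all exit links have weight $-2$.
\end{itemize}

\begin{lemma}\label{lem:regular}
Let $M$ be a matching in an extension that covers all core agents. If $M$ avoids $e_Z$ and all entry and exit links, then $M$ is regular.
\end{lemma}
\begin{proof}
Say that an edge with exactly one endpoint in a ring \emph{leaves} the ring if this endpoint is a worker, and \emph{enters} it otherwise. Every ring has equally many workers and firms, and all are covered. Hence equally many edges of $M$ enter and leave it.

The only edge leaving a negative ring is an exit link, so no edge of $M$ enters or leaves such a ring. Every edge leaving $S$ is an entry link or enters a negative ring, so the same holds for $S$. The only edge entering $Z$ is $e_Z$, so it holds for $Z$. Every edge entering a positive ring is an entry link or leaves $Z$, so it holds for the positive rings. Finally, every edge entering $T$ leaves one of these rings, so it holds for $T$. Thus every ring is matched internally.
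\end{proof}

In a regular matching, a positive ring is \emph{true} if it is in state $1$, and a negative ring is \emph{true} if it is in state $0$. An entry link has weight $-2$ if the ring where it ends is true. An exit link has weight $-2$ if the ring where it starts is true. All other chain links have weight $0$. A conflict link has weight $2$ exactly if both of its rings are true.

\begin{lemma}\label{lem:sound}
Let $M$ be regular, and let $\lambda$ and $\lambda'$ be level functions for $M$ on the core. If $\lambda(Z)\ge0$ and $\lambda'(S)>\lambda'(T)$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
The links from $Z$ give $\lambda(P)\ge0$ for every positive ring $P$. Hence no conflict link has weight $2$, and no variable has both a true positive ring and a true negative ring. Set a variable to True exactly if it has a true positive ring. Then the literal of every true ring is satisfied.

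If some chain had no true ring, then all its links would have weight $0$, giving $\lambda'(S)\le\lambda'(T)$. So every clause is satisfied.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then there are a regular matching $M_\varphi$ of the core and a set $\mathcal U$ of rings, with $S\in\mathcal U$ and $T,Z\notin\mathcal U$, such that the following hold.
\begin{enumerate}
\item[(i)] No core edge has weight $2$ with respect to $M_\varphi$.
\item[(ii)] For each $c\in\{-1,0\}$, giving level $1$ to the rings in $\mathcal U$ and level $c$ to all other rings defines a level function for $M_\varphi$ on the core.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Put all rings of True variables into state $1$ and all other rings into state $0$. Every conflict link has weight $0$, which gives (i). Moreover, every chain contains a true ring.

Let $\mathcal U$ consist of $S$, all true negative rings, and all rings that precede the first true ring of their chain. By (i), it suffices to show that every link from a ring in $\mathcal U$ to a ring outside $\mathcal U$ has weight $-2$. There are three kinds of links starting in $\mathcal U$.
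\begin{itemize}
\item The only link starting in a true negative ring is its exit link, which has weight $-2$.
\item Consider a chain link starting before the first true ring of its chain. It ends in $\mathcal U$ unless it ends in that true ring and the ring is positive. In this case it is an entry link of weight $-2$.
\item A conflict link starting in $\mathcal U$ starts in a positive ring that is not true. The variable is then False, so the link ends in a true negative ring, which belongs to $\mathcal U$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:swaps}]
Both problems are in NP, since a matching and two level functions form a certificate.

For hardness, take the core of $\varphi$ and two triggers from Example~\ref{ex:trigger}. For $X\in\{A,B\}$, trigger $X$ has agents $x_X,a_X,y_X,b_X$ and matchings $K_X,L_X$. It is active in $\iX$ and idle in the other instance. The attachment edges are as follows:
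\begin{itemize}
\item $e_Z$ joins $a_A$ to a spare firm of $Z$;
\item $e_S$ joins $a_B$ to a spare firm of $S$;
\item $e_T$ joins a spare worker of $T$ to $y_B$.
\end{itemize}
Each attachment edge is ranked first by its worker and last by its firm. It therefore has weight $0$ whenever all rings and triggers are perfectly matched internally.

All lists have at most three entries, and those of $x_X$ and $b_X$ have at most two. Making the triggers idle by swaps of $x_A$ and $x_B$ changes two workers. Using $b_A$ or $b_B$ instead gives the other combinations of sides. The argument below works for all three idle versions of each trigger. We show that a satisfying assignment yields a robust dominant matching, and that a robust popular matching yields a satisfying assignment.

\medskip\noindent$\Longrightarrow$\quad
Suppose that $\varphi$ is satisfiable. Take $M_\varphi$ and $\mathcal U$ from Lemma~\ref{lem:complete}, and let $M=M_\varphi\cup K_A\cup K_B$. This matching is perfect, so it suffices to give a level function in each instance.

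In $\iA$, give level $-1$ to $x_A$ and $y_A$, and level $1$ to everybody else. On trigger $A$, these are the levels \eqref{eq:trigger}. Every other edge joins two agents of level $1$ and has weight at most $0$.

In $\iB$, give level $1$ to $a_B$, $b_B$, and the rings in $\mathcal U$, and level $-1$ to everybody else. The conditions hold on the core by Lemma~\ref{lem:complete}, and on trigger $B$ by \eqref{eq:trigger}. They hold on the idle trigger $A$ because $K_A$ is stable there and the levels are constant. Finally, both endpoints of $e_S$ have level $1$, and all endpoints of $e_Z$ and $e_T$ have level $-1$. Hence $M$ is robust dominant.

\medskip\noindent$\Longleftarrow$\quad
Suppose that $M$ is robust popular. For $X\in\{A,B\}$ and $\sigma\in\{0,1\}$, let $N^X_\sigma$ be the matching that puts all rings into state $\sigma$, uses $L_X$ in trigger $X$, and uses $K$ in the other trigger. By $(\star)$ and Example~\ref{ex:trigger}, it is a perfect stable matching of $\iX$.

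Apply Lemma~\ref{lem:slack}(ii) to these four matchings. We find that $M$ is perfect and avoids all entry and exit links. It also avoids $\{a_A,y_A\}$ and $\{a_B,y_B\}$, each of which has weight $-2$ in the instance where its trigger is idle.

The only partner left for $y_A$ is $x_A$, and then the only partner left for $b_A$ is $a_A$. Thus $K_A\subseteq M$ and $e_Z\notin M$. By Lemma~\ref{lem:regular}, $M$ is regular. In particular it uses no attachment edge, so $K_B\subseteq M$ as well.

Let $\lambda_X$ be a level function for $M$ in $\iX$. It takes the values \eqref{eq:trigger} on trigger $X$. Since the attachment edges have weight $0$,
\[
\lambda_A(Z)\ge\lambda_A(a_A)=1,\qquad
\lambda_B(S)\ge\lambda_B(a_B)=1,\qquad
\lambda_B(T)\le\lambda_B(y_B)=-1.
\]
Lemma~\ref{lem:sound} shows that $\varphi$ is satisfiable. This proves (a).

\medskip
For (b), use idle triggers obtained by swaps, and note that $|W|=|F|$. Append all missing agents to the end of every list, in the same order in both instances. Every new edge has weight $-2$ with respect to every perfect matching of the old graph. Hence the level functions in the first implication remain valid. Likewise, the matchings $N^X_\sigma$ remain stable, and Lemma~\ref{lem:slack}(ii) shows that no popular matching uses a new edge. The second implication now goes through unchanged.
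\end{proof}

The reduction also shows that the dependence on $p$ in Theorem~\ref{thm:alg} cannot be improved substantially.

\begin{corollary}\label{cor:eth}
Under the Exponential Time Hypothesis, neither problem can be solved in time $2^{o(p)}n^{O(1)}$, even if $k=s=2$.
\end{corollary}
\begin{proof}
For both $X$, every ring edge lies in $N^X_0$ or $N^X_1$. So each of the $3m+3$ rings is connected in $H$. Only eight agents lie outside the rings, which gives $p=O(m)$. The number of agents is polynomial in $m$.
\end{proof}

\subsection{Maximum-Size Robust Popular Matchings}

When one agent changes preferences, the algorithm of \citet{BCGS24} finds a robust popular matching if there is one. This matching is maximal, so it has at least half the optimal size. They suspected that exact maximization is hard. We show that even the factor $1/2$ cannot be improved.

\begin{theorem}\label{thm:size}
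Fix $\varepsilon>0$. Consider pairs of instances that differ by one swap, have lists of length at most three, and have a common stable matching. It is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] some robust popular matching covers all but two agents;
\item[(ii)] no robust popular matching covers more than $(\frac12+\varepsilon)(n-2)$ agents.
\end{enumerate}
\end{theorem}
\begin{proof}
We extend the core of a formula $\varphi$. Let $z$ be a spare firm of $Z$, let $v_0$ be a spare firm of $S$, and let $t$ be a spare worker of $T$. Each of them ranks its attachment edge last. Add workers $g,x$ and firms $y,t'$ with the lists
\[
g\colon\ y,\qquad y\colon\ x\succ g,\qquad t'\colon\ t,\qquad
x\colon\begin{cases}z\succ y&\text{in }\iA,\\ y\succ z&\text{in }\iB.\end{cases}
\]
The swap of $x$ is the only difference between the instances. Let $n_0$ be the number of agents so far, and let $r=\lceil n_0/\varepsilon\rceil$. For $j=1,\dots,r$, add a \emph{block} with workers $u_j,u'_j$, firms $v_j,v'_j$, and lists
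\[
u_j\colon\ v_j\succ v'_j,\qquad
u'_j\colon\ v_{j-1}\succ v_j,\qquad
v_j\colon\ u_j\succ u'_j\succ u'_{j+1},\qquad
v'_j\colon\ u_j,
\]
where $u'_{r+1}$ is omitted. Thus $n=n_0+4r$, and the attachment edges are $e_Z=\{x,z\}$, $e_S=\{u'_1,v_0\}$, and $e_T=\{t,t'\}$. Block $j$ is \emph{closed} if $u_j$ is matched to $v_j$ and its other two agents are unmatched. It is \emph{open} if $u_j$ is matched to $v'_j$ and $u'_j$ to $v_j$.

We first determine the shape of a robust popular matching $M$. For $\sigma\in\{0,1\}$, let $N_\sigma$ put all rings into state $\sigma$, contain $\{x,y\}$, and close all blocks. With respect to $N_\sigma$, every edge outside the core has weight $0$, except that $e_Z$ has weight $-2$ in $\iB$. Together with $(\star)$, this shows that $N_\sigma$ is stable in both instances.

By Lemma~\ref{lem:slack}(ii), $M$ covers the core, $x$, $y$, and all $u_j$ and $v_j$. It also avoids $e_Z$ and all entry and exit links. By Lemma~\ref{lem:regular}, $M$ is regular. Hence it contains $\{x,y\}$, avoids $e_S$, and leaves $g$ and $t'$ unmatched.

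Next, $M$ contains no edge $\{u'_{j+1},v_j\}$ with $j\ge1$. Otherwise, for the least such $j$, the worker $u'_j$ would be unmatched and $\{u'_j,v_j\}$ would have weight $2$. This contradicts (L1) and (L2). Therefore every block is open or closed.

\medskip\noindent$\Longrightarrow$\quad
Suppose that $\varphi$ is satisfiable. Take $M_\varphi$ and $\mathcal U$ from Lemma~\ref{lem:complete}, add $\{x,y\}$, and open all blocks. Only $g$ and $t'$ remain unmatched. Give level $1$ to the rings in $\mathcal U$ and to all $u'_j$ and $v_j$. Give level $-1$ to all $u_j$ and $v'_j$, and level $0$ to everybody else.

Condition (L1) is clear, and (L2) holds on the core by Lemma~\ref{lem:complete}. The edges $\{u_j,v_j\}$ have level difference $2$. Every other edge outside the core joins agents of equal level and has weight at most $0$ in both instances. So the matching is robust popular, and case (i) holds.

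\medskip\noindent$\Longleftarrow$\quad
Suppose that a robust popular matching $M$ has an open block, and let $j$ be the first one. Let $\lambda$ be a level function for $M$ in $\iA$. The edges $\{g,y\}$, $e_Z$, and $e_T$ have weight $0$, so
\[
0=\lambda(g)\le\lambda(y)=\lambda(x)\le\lambda(Z)
\qquad\text{and}\qquad
\lambda(T)\le\lambda(t')=0.
\]
The edge $\{u_j,v_j\}$ has weight $2$, so $\lambda(u'_j)=\lambda(v_j)=1$. The edge $\{u'_j,v_{j-1}\}$ has weight $0$, so $\lambda(v_{j-1})=1$.

If $j>1$, then block $j-1$ is closed. Its edge $\{u_{j-1},v'_{j-1}\}$ has weight $0$, which gives the contradiction
\[
1=\lambda(v_{j-1})=\lambda(u_{j-1})\le\lambda(v'_{j-1})=0.
\]
Hence $j=1$ and $\lambda(S)=1$. Lemma~\ref{lem:sound}, applied with $\lambda'=\lambda$, shows that $\varphi$ is satisfiable.

Consequently, if $\varphi$ is unsatisfiable, then all blocks are closed in every robust popular matching. Such a matching covers $n_0-2+2r\le\frac12(n-2)+\frac12n_0\le(\frac12+\varepsilon)(n-2)$ agents, which is case (ii).
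\end{proof}

\subsection{Altered Availability}

We finally allow the graphs to differ. The hybrid instances of \citet{BCGS24} extend to an agent who changes its set of neighbors as well as its order.

\begin{proposition}\label{prop:one}
Suppose that there are an instance $\mathcal J$ and an agent $x$ such that each of $\iA$ and $\iB$ arises from $\mathcal J$ by deleting edges at $x$ and reordering the list of $x$. Then \RP{} and \RD{} can be solved in polynomial time.
\end{proposition}
\begin{proof}
We may assume that every edge of $\mathcal J$ occurs in $\iA$ or $\iB$. Let $e=\{x,y\}$ occur in both. Obtain $\mathcal H_e$ from $\mathcal J$ by letting $x$ rank above $y$ exactly those agents that it prefers to $y$ in at least one of the two instances.

Let $M$ and $N$ be matchings of $\mathcal J$ with $e\in M$. Then $M$ is a matching of both instances. Since $N$ has at most one edge at $x$, it is a matching of at least one of them. Moreover, $\Delta(N,M)$ in $\mathcal H_e$ is the maximum of $\Delta(N,M)$ over the instances that contain $N$, because only the vote of $x$ can differ. Hence $M$ is robust popular (dominant) if and only if it is popular (dominant) in $\mathcal H_e$. By Section~\ref{sec:problems}, we can search for such a matching for every $e$.

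For matchings that leave $x$ unmatched, the same equivalence holds with $\mathcal J$ in place of $\mathcal H_e$. By Lemma~\ref{lem:slack}(ii) and (iii), a solution of this kind exists if and only if an arbitrary stable (dominant) matching of $\mathcal J$ leaves $x$ unmatched.
\end{proof}

We can now classify all fixed budgets of elementary changes.

\begin{theorem}\label{thm:class}
Fix integers $s,d,i\ge0$, and restrict the input to pairs in which $\iB$ arises from $\iA$ by at most $s$ swaps, $d$ deletions, and $i$ insertions.
\begin{enumerate}
\item \RP{} is solvable in polynomial time if $s+d+i\le1$, and NP-complete otherwise.
\item \RD{} is solvable in polynomial time if $s+d+i\le1$, if $s=i=0$, or if $s=d=0$, and NP-complete otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:one} covers a single change. Suppose next that $\iB$ arises by deletions alone, however many. A dominant matching of $\iA$ that avoids the deleted edges stays dominant in $\iB$, where it has fewer competitors and the votes are the same. So \RD{} amounts to finding a dominant matching of $\iA$ of cost zero, where deleted edges cost $1$ and all others cost $0$. This takes polynomial time by Section~\ref{sec:problems}. The case of insertions alone is symmetric.

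In the proof of Theorem~\ref{thm:swaps}(a), passing from $\iA$ to $\iB$ makes trigger $A$ idle and trigger $B$ active. The first change can be a swap or a deletion, and the second can be a swap or an insertion. Thus both problems are hard for
\[
(s,d,i)\in\{(2,0,0),\ (1,1,0),\ (1,0,1),\ (0,1,1)\}.
\]
In addition, \RP{} is NP-complete for two deletions \citep[Section~4.4]{BCGS24}, and by symmetry for two insertions. Every budget claimed to be hard is coordinatewise at least one of these.
\end{proof}

\section{Conclusion}

Two swaps make robust popularity and robust dominance NP-complete, regardless of the sides on which they occur, both for very short lists and for complete lists. One swap suffices to make the maximum-size problem as hard to approximate as it can be. Changes by several agents are nevertheless tractable when the common popular edges form few large components, or when one side has lists of length at most two.

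The dependence of Theorem~\ref{thm:alg} on the number of changing agents is not settled. We do not know whether the factor $n^k$ can be replaced by a function of $k$ and $p$ alone, or whether it can be avoided when all changes occur on one side.

\end{document}
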